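\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\La}{\Lambda}
\newcommand{\jj}{\mathfrak j}
\newcommand{\cc}{\mathfrak c}
\newcommand{\sm}{\mathbin{\#}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Enveloping algebras of solvable Lie algebras]{The isomorphism problem for universal enveloping algebras of solvable Lie algebras in prime characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the isomorphism problem for the universal enveloping algebras of finite-dimensional solvable Lie algebras over algebraically closed fields whose characteristic is large compared with the dimension. Two such Lie algebras have isomorphic enveloping algebras exactly when they are connected by substitutions $x\mapsto x+f(y)$ with $f$ a $p$-polynomial, and we give a complete invariant. In particular, the enveloping algebra determines its own Hopf algebra structure up to isomorphism. An example shows that this fails in characteristic~$2$.
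\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The isomorphism problem asks what can be said about two Lie algebras $L$ and $H$ whose universal enveloping algebras $U(L)$ and $U(H)$ are isomorphic as associative algebras. In characteristic $p>0$ one cannot conclude that $L\cong H$, for the following reason. Let $K$ be an ideal of codimension one in $L$, let $x\in L\setminus K$ and $y\in K$, and let $f=\sum_i a_iX^{p^i}$ be a $p$-polynomial. Then the subspace
$$
K+\F\,(x+f(y))
$$
of $U(L)$ is a Lie algebra whose enveloping algebra is again $U(L)$. We call it a {\em shear} of $L$. Our main result says that, for solvable Lie algebras in large characteristic, there is no other reason.

The result also provides a complete invariant. Removing the semisimple parts of the adjoint maps of a solvable Lie algebra $L$ leaves a nilpotent Lie algebra, which is graded by the additive group generated by the roots of $L$. This is the {\em graded nilshadow} of $L$ (see Section~\ref{prelim}). The grading group is regarded as an abstract group, so only the $\F_p$-linear relations among the roots are remembered.

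\begin{theorem}\label{main}
For every $n\geq1$ there is an integer $p_0(n)$ with the following property. Let $\F$ be an algebraically closed field of characteristic $p>p_0(n)$, let $L$ be a solvable Lie algebra of dimension $n$ over $\F$, and let $H$ be any Lie algebra over $\F$. Then the following are equivalent.
\begin{itemize}
\item[(i)] $U(L)$ and $U(H)$ are isomorphic as associative algebras.
\item[(ii)] $U(L)$ and $U(H)$ are isomorphic as Hopf algebras.
\item[(iii)] Up to isomorphism, $H$ is obtained from $L$ by finitely many shears.
\item[(iv)] Either $H\cong L$; or $\dim L/L'\geq2$, the Lie algebra $H$ is solvable of dimension $n$, and the graded nilshadows of $L$ and $H$ are isomorphic.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Let $\F$ and $L$ be as in Theorem~\ref{main}, and suppose that $U(L)\cong U(H)$. Then $L'\cong H'$, and so $L$ and $H$ have the same derived length. Further, $L\cong H$ in each of the following cases: $L$ is nilpotent; $L'$ has codimension one in $L$; both $L$ and $H$ admit a $p$-map, as the Lie algebras of algebraic groups do.
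\end{corollary}

Theorem~\ref{main} follows from Theorems~\ref{shears} and~\ref{invariant}. Some hypothesis on $p$ is needed: in Section~\ref{two} we construct two solvable Lie algebras of dimension~$15$ in characteristic~$2$ that satisfy (i) but not (ii). We know of no earlier finite-dimensional pair with this property.

The first positive results on the problem concern small dimensions. Malcolmson~\cite{mal} and Chun, Kajiwara, and Lee~\cite{ckl} settled dimension~$3$ in characteristic other than~$2$. Riley and Usefi~\cite{ru} found a number of invariants of $L$ that can be read off from $U(L)$. Schneider and Usefi~\cite{su} proved that nilpotent Lie algebras of dimension at most~$6$ are determined by their enveloping algebras unless the characteristic is $2$ or~$3$. Vilca Rodr\'\i guez, Schneider, and Usefi~\cite{vsu} treated solvable Lie algebras of dimension~$4$ in characteristic zero and, over any field, metabelian Lie algebras with $\dim L/L'=1$. Campos, Petersen, Robert-Nicoud, and Wierstra~\cite{cprw} then solved the problem for all nilpotent Lie algebras in characteristic zero. Whether the derived length is determined is Problem~2 in Usefi's survey~\cite{survey}; Corollary~\ref{cor} answers it in our range. The parallel problem for restricted enveloping algebras has a negative answer for every prime, by recent work of Garc\'\i a-Mart\'\i nez~\cite{gm}.

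Shears are not new. They produce the counterexamples in \cite[Example~A]{ru} and in~\cite{su}, and Topley~\cite{top} used such substitutions to disprove the first Kac--Weisfeiler conjecture for non-restricted Lie algebras. In the solvable case their effect does not disappear when $p$ grows. For instance, if $\lambda\in\F\setminus\F_p$, then a shear $z\mapsto z+f(x)$ turns
$$
\left<x,z,y_1,y_2\ |\ [x,y_1]=y_1,\ [x,y_2]=\lambda y_2\right>
$$
into the direct sum of two non-abelian Lie algebras of dimension~$2$. Thus the theorem of~\cite{vsu} on dimension~$4$ has no literal analogue for any prime. The example also shows why Theorem~\ref{main} cannot simply be transferred from characteristic zero: the degrees of the isomorphisms involved grow with~$p$.

The proof runs as follows. A canonical finite-dimensional quotient of $U(L)$ is the smash product of a truncated enveloping algebra of the nilshadow with the algebra of functions on the grading group $\La$ (Section~\ref{solv}). The finite $p$-group $\La$ acts on this quotient by translations, and an isomorphism $U(H)\cong U(L)$ supplies a second such action. Sylow's theorem places the two actions in one $p$-group, which makes the isomorphism unipotent with respect to a suitable filtration (Section~\ref{large}). This use of Sylow's theorem is borrowed from the isomorphism problem for Cayley graphs; see Babai~\cite{bab}. Only then do we pass to characteristic zero, by an ultraproduct, and correct the unipotent isomorphism one weight at a time (Section~\ref{zero}). The idea of doing so with an equivariant projection from the enveloping algebra onto the Lie algebra is due to~\cite{cprw}; we extend it to smash products.

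Because of the ultraproduct, we obtain no explicit value for $p_0(n)$. We do not know whether (i) implies (ii) for all odd primes, or for non-solvable Lie algebras in large characteristic.

\section{Preliminaries}\label{prelim}

This section fixes the notation for nilshadows, smash products, and weights. We write $L'=[L,L]$, and $\Omega^k(L)$ denotes the $k$-th power of the augmentation ideal $\Omega(L)$ of $U(L)$. We use three standard facts.
\begin{itemize}
\item The dimension of $L$ is the Gelfand--Kirillov dimension of $U(L)$; see~\cite{kl}.
\item If $U(H)\cong U(L)$, then some isomorphism maps $\Omega(H)$ onto $\Omega(L)$; see \cite[Lemma~2.1]{ru}.
\item In characteristic $p$, the Lie algebra $P(L)$ of primitive elements of $U(L)$ has a basis consisting of the powers $x^{p^j}$, where $j\geq0$ and $x$ runs through a basis of $L$.
\end{itemize}

\subsection{Nilshadows}
By a {\em graded Lie algebra} $(N,\La)$ we mean a finite-dimensional Lie algebra $N=\bigoplus_{\alpha\in\La}N_\alpha$ graded by an abelian group $\La$ that is generated by the degrees $\alpha$ with $N_\alpha\neq0$. An isomorphism of graded Lie algebras consists of an isomorphism of Lie algebras and a compatible isomorphism of grading groups. Set
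$$
V(N)=N\Big/\Big(N'+\sum_{\alpha\neq0}N_\alpha\Big)=(N/N')_0,\qquad T=\Hom(\La,\F).
$$
The abelian Lie algebra $T$ acts on $N$ by the derivations $t\cdot x=t(\alpha)x$ for $x\in N_\alpha$. Given a linear map $s:V(N)\to T$, which we also view as a map on $N$, let $N^s$ be the space $N$ with the bracket
$$
[x,y]_s=[x,y]+s(x)\cdot y-s(y)\cdot x.
$$
The map $x\mapsto x+s(x)$ identifies $N^s$ with a subalgebra of $N\rtimes T$. Each $\alpha\in\La$ defines the linear form $x\mapsto s(x)(\alpha)$ on $V(N)$. We say that $s$ is {\em faithful} if distinct elements of $\La$ define distinct forms.

\begin{lemma}\label{shadow}
Let $L$ be a solvable Lie algebra of dimension $n$ over an algebraically closed field $\F$ of characteristic $p>n$. Then $L=N^s$, where $(N,\La)$ is a nilpotent graded Lie algebra, $\La$ is an elementary abelian $p$-group, and $s$ is faithful. For any such presentation, $L'=N'+\sum_{\alpha\neq0}N_\alpha$, and hence $L/L'=V(N)$.
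\end{lemma}

\begin{proof}
The usual proof of Lie's theorem is valid for modules of dimension less than $p$. Hence $L$ has a flag of ideals $0=I_0<\cdots<I_n=L$, and $L$ acts on $I_i/I_{i-1}$ by a linear form $\alpha_i$ that vanishes on $L'$. These forms are the {\em roots} of $L$. Let $\La$ be the additive group that they generate. Choose $x_0\in L$ such that $\alpha\mapsto\alpha(x_0)$ is injective on the finite set $\La$, and let $L_\alpha$ be the generalized eigenspace of $\ad x_0$ for $\alpha(x_0)$. This is a grading of $L$, the $I_i$ are graded, and $I_i/I_{i-1}$ has degree $\alpha_i$. Also, $L_\alpha\leq L'$ for $\alpha\neq0$.

Define $s:L\to T$ by $s(x)(\alpha)=\alpha(x)$. As $s$ vanishes on $L'$, the elements $x-s(x)$ form a graded subalgebra $N$ of $L\rtimes T$. We have $N'\leq L$ and $[N,I_i]\leq I_{i-1}$, so $N$ is nilpotent. Identifying $x-s(x)$ with $x$ gives $L=N^s$.

Now consider any such presentation. Clearly $L'\leq N'+\sum_{\alpha\neq0}N_\alpha$. If $\alpha\neq0$, then $s(v)(\alpha)\neq0$ for some $v\in N_0$, and $\ad_Lv$ acts on $N_\alpha$ as this scalar plus a nilpotent map. Thus $N_\alpha\leq L'$, and it follows that $N'\leq L'$.
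\end{proof}

We call $(N,\La)$ a {\em graded nilshadow} of $L$; the ungraded construction goes back to Auslander and Green~\cite{ag}. For $p>p_0(n)$, its independence of the choices is the case $H=L$ of Theorem~\ref{invariant}.

\subsection{Smash products}
Let $R$ be a $\La$-graded associative algebra, and let $A$ be a commutative algebra on which $\La$ acts by automorphisms $f\mapsto f^\alpha$. The {\em smash product} $R\sm A$ is the space $R\otimes A$ with the multiplication
$$
(u\otimes f)(u'\otimes f')=uu'\otimes f^\alpha f'\qquad(u'\in R_\alpha).
$$
It is $\La$-graded, with $A$ in degree zero. The main example of $A$ is the algebra $\F^\La$ of functions on a finite group $\La$, with $f^\alpha(\lambda)=f(\lambda+\alpha)$. For a graded Lie algebra $(N,\La)$ with $\La$ finite, and for $k\geq2$, put
$$
B_k(N)=\big(U(N)/\Omega^k(N)\big)\sm\F^\La .
$$
Let $e_\lambda\in\F^\La$ be the characteristic function of $\{\lambda\}$. Then $xe_\lambda=e_{\lambda+\alpha}x$ for $x\in N_\alpha$, so the component of degree $\alpha$ in $B_k(N)$ is $\sum_\lambda e_{\lambda+\alpha}B_k(N)e_\lambda$. The radical $\jj$ of $B_k(N)$ is generated by $N$, the quotient by $\jj$ is $\F^\La$, and
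\begin{equation}\label{arrows}
\jj/\jj^2=(N/N')\otimes\F^\La,\qquad e_{\lambda+\alpha}(\jj/\jj^2)e_\lambda=(N/N')_\alpha\otimes e_\lambda .
\end{equation}
For $\gamma\in\La$, the {\em translation} $\tau_\gamma$ is the automorphism of $B_k(N)$ that fixes $N$ and maps $e_\lambda$ to $e_{\lambda+\gamma}$.

\subsection{Weights}\label{weights}
Let $E$ be a vector space with a finite ordered basis, each member of which has a {\em degree} in an abelian group $\La$ and a {\em weight} in $\{1,\ldots,W\}$. Let $E_{\geq w}$ be the span of the basis vectors of weight at least $w$. A Lie bracket $\mu$ on $E$ is {\em admissible} if it respects the degrees and $\mu(E_{\geq a},E_{\geq b})\leq E_{\geq a+b}$ for all $a$ and $b$.

The degree and the weight of a Poincar\'e--Birkhoff--Witt (PBW) monomial are the sums of those of its factors. Products in $U(E,\mu)$ are computed by repeatedly replacing $yx$ with $xy+\mu(y,x)$, and this never lowers the weight. Hence the spans $U(E,\mu)_{\geq w}$ of the PBW monomials of weight at least $w$ form a filtration by ideals. The associated graded algebra is the enveloping algebra of $\gr(E,\mu)$.

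For a commutative algebra $A$ with an action of $\La$, set
$$
C(\mu)=\big(U(E,\mu)/U(E,\mu)_{\geq W+1}\big)\sm A,
$$
and give $A$ weight zero. By means of the PBW monomials, we regard all the algebras $C(\mu)$ as a single filtered and $\La$-graded vector space $C$ containing $E$, equipped with different multiplications $m_\mu$.

A linear map {\em raises weights by $j$} if it maps elements of weight at least $a$ to elements of weight at least $a+j$. A bilinear map does so if it maps pairs of elements of weights at least $a$ and $b$ to elements of weight at least $a+b+j$. When two PBW monomials are multiplied by the above rule, once with $\mu$ and once with another admissible bracket $\nu$, each term of the difference involves $\mu-\nu$ at least once. This proves the following.

\begin{lemma}\label{straight}
If $\mu$ and $\nu$ are admissible and $\mu-\nu$ raises weights by $j$, then so does $m_\mu-m_\nu$.
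\end{lemma}

\section{Lie algebras with the same graded nilshadow}\label{same}

Throughout this section $\F$ is algebraically closed of characteristic $p>0$. We show that shears can change the map $s$ at will, provided that $\dim V(N)\geq2$.

\begin{theorem}\label{shears}
Let $(N,\La)$ be a nilpotent graded Lie algebra such that $\dim N<p$, $\dim V(N)\geq2$, and $\La$ is an elementary abelian $p$-group. If $s$ and $s'$ are faithful, then, up to isomorphism, $N^{s'}$ is obtained from $N^s$ by finitely many shears.
\end{theorem}

First we justify the claim about shears made in the introduction; compare \cite[Section~2]{top}.

\begin{lemma}\label{hopf}
A shear $\widetilde L=K+\F(x+f(y))$ of $L$ is a Lie subalgebra of $U(L)$, and its inclusion extends to an isomorphism $U(\widetilde L)\to U(L)$ of Hopf algebras.
\end{lemma}

\begin{proof}
The map $\ad f(y)=f(\ad y)$ leaves $K$ invariant, so $\widetilde L$ is a Lie algebra. The powers of $x$ form a basis of $U(L)$ as a left $U(K)$-module. Since $f(y)\in U(K)$, so do the powers of $x+f(y)$. By the PBW theorem, $U(\widetilde L)\to U(L)$ is bijective. It is a map of Hopf algebras because the elements of $\widetilde L$ are primitive.
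\end{proof}

\begin{proof}[Proof of Theorem~\ref{shears}]
Choose $v_1,\ldots,v_d\in N_0$ whose images form a basis of $V(N)$. Then $s$ is described by the tuple of elements $t_i=s(v_i)\in T$. We claim that the following move is realized by a shear:
\begin{quote}
for some $i\neq j$, add to $t_i$ an element $t\in T$ that vanishes on $\ker t_j$.
\end{quote}

Let $p^r$ be the order of the group $t_j(\La)\leq\F$. A non-zero polynomial $f=\sum_{e=1}^ra_eX^{p^e}$ has at most $p^{r-1}$ distinct zeros. Comparing dimensions, we see that every additive map $t_j(\La)\to\F$ is induced by a polynomial of this form. Hence $t=f\circ t_j$ for such an $f$.

In $N^s$, the adjoint map of $v_j$ is the sum of the commuting maps $\ad_Nv_j$ and $t_j$, and $(\ad_Nv_j)^p=0$. As $f$ has no linear term, $[f(v_j),y]=t\cdot y$ in $U(N^s)$ for all $y\in N$. Let $c(y)$ be the $i$-th coordinate of the image of $y$ in $V(N)$. Then
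$$
[x+c(x)f(v_j),\,y+c(y)f(v_j)]=[x,y]_s+c(x)\,t\cdot y-c(y)\,t\cdot x,
$$
and $c$ vanishes on the right-hand side. So $y\mapsto y+c(y)f(v_j)$ is an isomorphism from $N^{s+ct}$ onto the shear $\ker c+\F(v_i+f(v_j))$ of $N^s$. This proves the claim.

Fix an injective $t_0\in T$. Since $s$ is faithful, the kernels of $t_1,\ldots,t_d$ intersect trivially. As $\F$ is infinite and $\La$ is finite, some combination $t_1+\sum_{j\geq2}a_jt_j$ is injective. Thus we can make $t_1$ injective by moves. We can then change each of $t_2,\ldots,t_d$ to $t_0$ and, using $t_2$, change $t_1$ to $t_0$. The same applies to $s'$, and the inverse of a move is a move.
\end{proof}

\section{Smash products in characteristic zero}\label{zero}

In this section the ground field $\K$ has characteristic zero, $\La$ is a torsion-free abelian group, and $A$ is any non-zero commutative unital $\K$-algebra with an action of $\La$. We keep the notation of Section~\ref{weights} and prove the following.

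\begin{theorem}\label{unip}
Let $\mu$ and $\nu$ be admissible brackets on $E$. Suppose that $\Theta:C(\nu)\to C(\mu)$ is a degree-preserving isomorphism of algebras such that $\Theta-1$ raises weights by~$1$. Then there is a degree-preserving isomorphism of Lie algebras $\psi:(E,\nu)\to(E,\mu)$ such that $\psi-1$ raises weights by~$1$.
\end{theorem}

The proof needs a projection onto $E$, although $A$ may have no augmentation that is invariant under $\La$.

\begin{lemma}\label{proj}
There is a linear map $\pi:C_{\geq1}\to E$ that is the identity on $E$, preserves degrees, does not lower weights, and satisfies
$$
\pi([x,b])=\nu(x,\pi(b))\qquad(x\in E,\ b\in C_{\geq1}),
$$
where the commutator is taken in $C(\nu)$.
\end{lemma}

\begin{proof}
We may replace $\La$ with the subgroup generated by the degrees of $E$, which is free of finite rank. Let $T=\Hom(\La,\K)$ and identify the symmetric algebra $S(T)$ with the algebra of polynomial functions on $\La$.

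The space $\Hom_\K(\K\La,\K)$ of all functions on $\La$ is an injective module over the commutative noetherian ring $\K\La$. Its submodule $S(T)$ consists of the elements that are annihilated by some power of the augmentation ideal. For any ideal of a commutative noetherian ring, the corresponding submodule of an injective module is injective \cite[Lemma~III.3.2]{har}. Hence the identity map on the constants extends to a linear map $\varphi:A\to S(T)$ such that $\varphi(f^\alpha)=\varphi(f)^\alpha$.

Let $G=(E,\nu)\rtimes T$, where $T$ has degree and weight zero. Then $U(G)=U(E,\nu)\sm S(T)$, and
$$
1\otimes\varphi:U(E,\nu)\sm A\to U(G)
$$
is a homomorphism of $U(E,\nu)$-bimodules. Symmetrization is an isomorphism $S(G)\to U(G)$ of $G$-modules \cite[2.4.10]{dix}. It takes a monomial to the corresponding PBW monomial plus shorter ones of the same degree and of at least the same weight. By induction on the length, its inverse also preserves degrees and does not lower weights.

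Compose $1\otimes\varphi$ with this inverse and then with the projection $S(G)\to G$. The composite is the identity on $E$ and commutes with $\ad x$ for $x\in E$. It maps elements of positive weight into $E$ and elements of weight greater than $W$ to zero. So it induces the required map $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unip}]
An invertible linear map $g$ and a linear map $\delta$ act on bilinear maps by
\begin{align*}
(g\cdot m)(a,b)&=g\,m(g^{-1}a,g^{-1}b),\\
(D_\delta m)(a,b)&=\delta\, m(a,b)-m(\delta a,b)-m(a,\delta b).
\end{align*}
If $\delta$ is nilpotent, then $\exp(\delta)\cdot m=\exp(D_\delta)m$. By hypothesis $m_\mu=\Theta\cdot m_\nu$, so $m_\mu-m_\nu$, and hence $\mu-\nu$, raises weights by~$1$.

Suppose that $\mu-\nu$ raises weights by some $j\geq1$. By Lemma~\ref{straight}, the same is true of $m_\mu-m_\nu$. The map $\delta=\log\Theta$ preserves degrees and raises weights by~$1$, and
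$$
m_\mu-m_\nu=\left(1+D_\delta/2!+D_\delta^2/3!+\cdots\right)D_\delta m_\nu .
$$
Inverting the operator in parentheses, we find that $D_\delta m_\nu\equiv m_\mu-m_\nu$. Here and below, congruences are modulo bilinear maps that raise weights by $j+1$. Restricting to $x,y\in E$ and antisymmetrizing gives
$$
\delta(\nu(x,y))-[\delta x,y]-[x,\delta y]\equiv\mu(x,y)-\nu(x,y),
$$
with commutators taken in $C(\nu)$. Apply the map $\pi$ of Lemma~\ref{proj}, and set $d=\pi\delta|_E$. Then $d$ preserves degrees, raises weights by~$1$, and satisfies $D_d\nu\equiv\mu-\nu$. In particular $D_d\nu$ raises weights by $j$. Therefore the admissible bracket $\nu_1=\exp(d)\cdot\nu$ satisfies
$$
\nu_1\equiv\nu+D_d\nu\equiv\mu .
$$

The isomorphism $\exp(d):(E,\nu)\to(E,\nu_1)$ and the identity map of $A$ induce a degree-preserving isomorphism $\Psi:C(\nu)\to C(\nu_1)$ such that $\Psi-1$ raises weights by~$1$. So we can repeat the argument with $\nu_1$, $\Theta\Psi^{-1}$, and $j+1$ in place of $\nu$, $\Theta$, and $j$. After at most $W$ steps the bracket is equal to $\mu$, and we take $\psi$ to be the product of the maps $\exp(d)$.
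\end{proof}

\section{Smash products in large characteristic}\label{large}

The aim of this section is to recover a nilpotent graded Lie algebra $(N,\La)$ from the algebra $B_k(N)$. We write
$$
\cc=\jj^2+\sum_{\alpha\neq0}N_\alpha\F^\La .
$$
This is an ideal of $B_k(N)$, and the quotient $(\F\oplus V(N))\otimes\F^\La$ is commutative. Part~(ii) of the next theorem is needed only for the Lie algebras with $\dim L/L'=1$.

\begin{theorem}\label{smash}
For every $n\geq1$ there is an integer $p_0(n)\geq n$ with the following property. Let $\F$ be algebraically closed of characteristic $p>p_0(n)$. Let $(M,\Sigma)$ and $(N,\La)$ be nilpotent graded Lie algebras of dimension at most $n$ over $\F$, where $\Sigma$ and $\La$ are elementary abelian $p$-groups. Let $k=2n+1$, and let $\theta:B_k(M)\to B_k(N)$ be an isomorphism of algebras.
\begin{itemize}
\item[(i)] The graded Lie algebras $(M,\Sigma)$ and $(N,\La)$ are isomorphic.
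\item[(ii)] Suppose that $\Sigma=\La$, that $V(M)$ and $V(N)$ are one-dimensional and spanned by the images of $v'\in M_0$ and $v\in N_0$, and that
\begin{equation}\label{extra}
\theta(v')\equiv v,\qquad\theta(e_\lambda)\equiv e_\lambda\pmod{\cc}\qquad\mbox{for all }\lambda\in\La.
\end{equation}
Then some degree-preserving isomorphism $M\to N$ maps $v'$ into $v+N'$.
\end{itemize}
\end{theorem}

In the next two lemmas $M$, $N$, and $\theta$ are as in the theorem, but we assume that $\F$ is the algebraic closure of $\F_p$, and only that $p>n$. Put $B=B_k(N)$.

\begin{lemma}\label{sylow}
After composing $\theta$ with an automorphism of $B$ and identifying $\Sigma$ with $\La$ by a group isomorphism, we may assume that $\theta(e_\lambda)=e_\lambda$ for all $\lambda$, and that the automorphisms $\tau_\gamma$ and $\theta\tau_\gamma\theta^{-1}$, for $\gamma\in\La$, generate a finite $p$-group $P$. In case~{\rm(ii)}, the identification is the identity and \eqref{extra} remains valid.
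\end{lemma}

\begin{proof}
Any two complete sets of primitive orthogonal idempotents of a finite-dimensional algebra are conjugate. So, composing with an inner automorphism, we may assume that $\theta$ maps $\{e_\sigma\mid\sigma\in\Sigma\}$ onto $\{e_\lambda\mid\lambda\in\La\}$. Consider the two groups
$$
X=\{\tau_\gamma\mid\gamma\in\La\},\qquad Y=\{\theta\tau_\sigma\theta^{-1}\mid\sigma\in\Sigma\}.
$$
Each is a $p$-group of automorphisms of $B$ that permutes the $e_\lambda$ regularly. The group $\langle X,Y\rangle$ is finite, because its generators are matrices over a finite subfield of $\F$. By Sylow's theorem, it contains an element $g$ such that $X$ and $gYg^{-1}$ generate a $p$-group $P$. Replace $\theta$ with $g\theta$. Composing further with an element of $X$, which does not change $P$, we may assume that $\theta(e_0)=e_0$.

Draw an arrow from $\lambda$ to $\lambda'$ whenever $e_{\lambda'}(\jj/\jj^2)e_\lambda\neq0$. The group $P$ acts on this directed graph. By~\eqref{arrows}, at most $n$ arrows leave each vertex. Since $N$ is nilpotent, the degrees that occur in $N/N'$ generate the finite group $\La$, so every vertex can be reached from $0$ by a directed path. As $n<p$, an element of $P$ that fixes a vertex also fixes the ends of the arrows leaving it. Hence the stabilizer $P_0$ of $e_0$ in $P$ fixes every $e_\lambda$.

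Thus $P_0$ is normal in $P$, and both $X$ and the new $Y$ map isomorphically onto $P/P_0$. So there is an isomorphism $\iota:\Sigma\to\La$ such that $\theta\tau_\sigma\theta^{-1}\in\tau_{\iota(\sigma)}P_0$. Applying this to $e_0$ gives $\theta(e_\sigma)=e_{\iota(\sigma)}$, as required.

In case~(ii), the inner automorphism acts trivially modulo $\cc$. After it has been applied, all elements of $X$ and $Y$ preserve $\cc$, fix $v$ modulo $\cc$, and permute the $e_\lambda$ by translations of $\La$. The same is then true of $g$. Hence the final $\theta$ still maps $v'$ into $v+\cc$, and it acts on the idempotents by a translation that fixes $e_0$.
\end{proof}

\begin{lemma}\label{filter}
Let $\theta$ be as in the conclusion of Lemma~\ref{sylow}, and let $W=2n^2$ and $A=\F^\La$. Then there are a space $E$ as in Section~\ref{weights}, admissible brackets $\mu$ and $\nu$, and degree-preserving identifications $N=(E,\mu)$ and $M=(E,\nu)$ with the following properties.
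\begin{itemize}
\item[(a)] The map $\theta$ induces a degree-preserving isomorphism $\Theta:C(\nu)\to C(\mu)$ such that $\Theta-1$ raises weights by~$1$.
\item[(b)] In case~{\rm(ii)}, if $\psi:M\to N$ is a degree-preserving isomorphism such that $\psi-1$ raises weights by~$1$, then $\psi(v')\in v+N'$.
\end{itemize}
\end{lemma}

\begin{proof}
As $\theta$ fixes the idempotents, it preserves degrees. Recall that $P_0$ is the normal subgroup of $P$ that fixes all the $e_\lambda$, and that
\begin{equation}\label{almost}
\theta\tau_\gamma\theta^{-1}\in\tau_\gamma P_0\qquad(\gamma\in\La).
\end{equation}
Define
$$
\jj_0=\jj,\qquad\jj_{i+1}=\jj^2+\sum_{g\in P_0}(g-1)\jj_i .
$$
This is a descending chain of $P$-invariant $\F^\La$-bimodules. By~\eqref{arrows}, $\jj/\jj^2$ is a direct sum of modules of dimension at most $n$ for the $p$-group $P_0$, and so $\jj_n=\jj^2$. A sub-bimodule of $(N/N')\otimes\F^\La$ that is invariant under the translations is the tensor product of a graded subspace with $\F^\La$. Hence there are graded subspaces
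$$
N=N^{[0]}\geq N^{[1]}\geq\cdots\geq N^{[n]}=N'\qquad\mbox{with}\qquad\jj_i=N^{[i]}\F^\La+\jj^2 .
$$
Since $\theta\tau_\gamma\theta^{-1}\in P$, the bimodules $\theta^{-1}(\jj_i)$ are invariant under the translations of $B_k(M)$. They define subspaces $M^{[i]}$ in the same way.

We give $\jj_i$ and $N^{[i]}$ the weight $n+i$. That is, we put $B_{\geq0}=B$ and, for $w\geq1$,
$$
B_{\geq w}=\sum\jj_{i_1}\cdots\jj_{i_r},\qquad N_{\geq w}=\sum\big[N^{[i_1]},\ldots,N^{[i_r]}\big],
$$
where both sums are over all $r\geq1$ and $0\leq i_1,\ldots,i_r<n$ with $\sum_l(n+i_l)\geq w$. The $N_{\geq w}$ form a filtration of the Lie algebra $N$ with $N_{\geq n+i}=N^{[i]}$ for $0\leq i\leq n$. We have $N_{\geq W+1}=0$, because the class of $N$ is at most $n$. By construction, $\gr N$ is generated by its components of weights $n,\ldots,2n-1$.

Choose a basis of $N$ that is homogeneous for the $\La$-grading and adapted to the filtration. This identifies $N$ with some $(E,\mu)$. The ideal $B_{\geq w}$ is the image of $U(N)_{\geq w}\F^\La$. Indeed, one inclusion follows by expanding commutators, and the other holds because $\jj_i$ lies in the image of $U(N)_{\geq n+i}\F^\La$. Moreover $\Omega^k(N)\leq U(N)_{\geq nk}$ and $nk>W$. Therefore $B/B_{\geq W+1}=C(\mu)$. All of this applies to $M$ as well, and $\theta$ matches the two filtrations. So $\theta$ induces an isomorphism
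$$
\gr\theta:\overline U(\gr M)\sm\F^\La\to\overline U(\gr N)\sm\F^\La,
$$
where the bar indicates that the weights above $W$ have been factored out.

For $g\in P_0$ and $i<n$ we have $(g-1)\jj_i\leq\jj_{i+1}\leq B_{\geq n+i+1}$. Hence $P_0$ acts trivially on every quotient $B_{\geq w}/B_{\geq w+1}$. By~\eqref{almost}, $\gr\theta$ commutes with the translations. It therefore restricts to an isomorphism between their fixed algebras, which are $\overline U(\gr M)$ and $\overline U(\gr N)$. A product of two elements of positive weight has weight at least $2n$. So in the weights $n,\ldots,2n-1$ these algebras coincide with $\gr M$ and $\gr N$. Since these components generate the two Lie algebras, $\gr\theta$ maps $\gr M$ isomorphically onto $\gr N$.

Now choose the homogeneous adapted basis of $M$ so that its image in $\gr M$ corresponds under $\gr\theta$ to the image of the basis of $N$. This identifies $M$ with $(E,\nu)$, for the same space $E$, and $\gr\theta$ becomes the identity. This proves~(a).

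In case~(ii), both $M'$ and $N'$ are identified with $E_{\geq2n}$. So exactly one basis vector $y$ of $E$ has degree zero and weight less than $2n$. By~(a), $\theta(y)\equiv y$ modulo $\jj^2$. Together with~\eqref{extra}, this shows that $y$ has the same coefficient in $v'$ as in $v$. Since $\psi(y)\in y+E_{\geq2n}$, statement~(b) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{smash}]
For fixed $n$ and $p$, there are only finitely many possibilities for $\Sigma$, $\La$, and the dimensions of the homogeneous components. So the assertion of the theorem is a first-order sentence about $\F$, whose variables are structure constants and matrix entries. The theory of algebraically closed fields of characteristic $p$ is complete (see~\cite{mar}), and hence it suffices to consider $\F=\overline{\F}_p$.

Fix $n$, and suppose that there is a counterexample for each $p$ in an infinite set of primes greater than $n$. By Lemmas~\ref{sylow} and~\ref{filter}, we obtain for each such $p$ data $E_p$, $\La_p$, $\mu_p$, $\nu_p$, and $\Theta_p$ as in Lemma~\ref{filter}(a), for which there is no degree-preserving isomorphism $\psi_p:(E_p,\nu_p)\to(E_p,\mu_p)$ such that $\psi_p-1$ raises weights by~$1$. Passing to an infinite subset, we may assume that the number of basis vectors and their weights do not depend on $p$.

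Take ultraproducts with respect to a non-principal ultrafilter on this set of primes. The fields $\overline{\F}_p$ give a field $\K$ of characteristic zero. The groups $\La_p$ give a torsion-free abelian group $\La$. The algebras of functions on the $\La_p$ give a non-zero commutative $\K$-algebra $A$ with an action of $\La$. The $E_p$ give a finite-dimensional space $E$ with admissible brackets $\mu$ and $\nu$.

The PBW monomials of weight at most $W$ form a finite set that does not depend on $p$, and their products are given by fixed polynomials in the structure constants. Hence the ultraproducts of the algebras $C(\mu_p)$ and $C(\nu_p)$ are $C(\mu)$ and $C(\nu)$. The ultraproduct $\Theta$ of the $\Theta_p$ satisfies the hypotheses of Theorem~\ref{unip}. Let $\psi$ be the isomorphism provided by that theorem. Its required properties are expressed by finitely many equations in its matrix entries, the structure constants, and the degrees. By \L o\'s's theorem, $\psi$ yields maps $\psi_p$ with the same properties for infinitely many $p$, which is a contradiction.
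\end{proof}

\section{Solvable Lie algebras in large characteristic}\label{solv}

We can now show that the enveloping algebra determines the graded nilshadow. Let $p_0(n)$ be as in Theorem~\ref{smash}, and let $\F$ be algebraically closed of characteristic $p>p_0(n)$.

\begin{theorem}\label{invariant}
Let $L$ be a solvable Lie algebra of dimension $n$ over $\F$, and suppose that $U(H)\cong U(L)$. Then $H$ is solvable of dimension $n$, and every graded nilshadow of $H$ is isomorphic to every graded nilshadow of $L$. If $\dim L/L'=1$, then $H\cong L$.
\end{theorem}

For any finite-dimensional Lie algebra $L$, we identify $(L/L')^*$ with the set of algebra homomorphisms $U(L)\to\F$. Let $\F_\lambda$ be the one-dimensional module given by $\lambda$. Join $\lambda$ and $\lambda'$ by an edge if there is a non-split extension of $\F_\lambda$ by $\F_{\lambda'}$. Let $J(L)$ be the intersection of the kernels of the homomorphisms in the connected component of $0$. An isomorphism $U(H)\to U(L)$ that preserves the augmentation ideals maps $J(H)$ onto $J(L)$.

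\begin{lemma}\label{quot}
Let $L=N^s$ be as in Lemma~\ref{shadow}, and let $k\geq2$. Then the map $x\mapsto x+s(x)$, where $s(x)\in T\leq\F^\La$, induces an isomorphism
$$
U(L)/J(L)^k\to B_k(N).
$$
\end{lemma}

\begin{proof}
Since $s$ is faithful, we may view $\La$ as a subgroup of $(L/L')^*$, so that $\alpha(x)=s(x)(\alpha)$. The homomorphism $U(L)\to\F^\La$ that extends $s$ is surjective, as its components are distinct. Let $J$ be its kernel. We first prove the lemma with $J$ in place of $J(L)$.

In $B_k(N)$ we have $[t,y]=t\cdot y$ for $t\in T$ and $y\in N$. So $x\mapsto x+s(x)$ extends to a homomorphism $U(L)\to B_k(N)$. It maps $J$ into $\jj$, and hence it factors through the finite-dimensional algebra $R=U(L)/J^k$, whose radical is $J/J^k$.

We construct the inverse, using the same notation for elements of $L$ and their images in $R$. For $x\in N_0$, let $\sigma(x)\in R$ be the semisimple part of $x$; it is a polynomial in $x$. Then $\ad\sigma(x)$ is the semisimple part of $\ad x$ on $R$. As $\ad_Lx-\alpha(x)$ is nilpotent on $N_\alpha$, we obtain
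\begin{equation}\label{jordan}
[\sigma(x),y]=\alpha(x)y\qquad(y\in N_\alpha).
\end{equation}
In particular the $\sigma(x)$ commute with $N_0$, and hence with one another. They generate a commutative semisimple subalgebra of $R$, which meets the radical trivially. The projection $R\to\F^\La$ takes $\sigma(x)$ to $s(x)$, so it maps this subalgebra isomorphically onto $\F^\La$. We identify the two.

By~\eqref{jordan}, the relation $fy=yf^\alpha$, for $y\in N_\alpha$, holds in $R$ when $f=s(x)$. Therefore it holds for all $f\in\F^\La$. It follows that $x\mapsto x-s(x)$ is a Lie homomorphism from $N$ into $J/J^k$. Together with the inclusion of $\F^\La$, it defines a homomorphism $B_k(N)\to R$, and this is the required inverse.

It remains to show that $J=J(L)$, that is, that $\La$ is the connected component of $0$. If $(N/N')_\alpha\neq0$ and $\lambda\in\La$, then~\eqref{arrows} gives a non-split extension of $\F_\lambda$ by $\F_{\lambda+\alpha}$ over $B_k(N)$, and hence over $U(L)$. Such degrees $\alpha$ generate $\La$, so $\La$ is connected. Conversely, consider a non-split extension of $\F_\lambda$ by $\F_{\lambda'}$ with $\lambda\neq\lambda'$. It is not a module over the commutative algebra $U(L/L')$. So the action of $L'$ on it defines a non-zero homomorphism $L'\to\F_{\lambda'-\lambda}$ of $L$-modules. The weights of $N_0$ on $L$ lie in $\La$, and $N_0$ maps onto $L/L'$. Therefore $\lambda'-\lambda\in\La$.
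\end{proof}

\begin{proof}[Proof of Theorem~\ref{invariant}]
We know that $\dim H=n$. Choose an isomorphism $\varphi:U(H)\to U(L)$ that preserves the augmentation ideals, and let $k=2n+1$.

Let $H_1$ be the quotient of $H$ by the last term of its derived series. That term is perfect. Hence it acts trivially on every extension of two one-dimensional modules, and it lies in every power of $J(H)$. It follows that
$$
U(H)/J(H)^k=U(H_1)/J(H_1)^k.
$$
Write $L=N^s$ and $H_1=M^{s'}$, where $(N,\La)$ and $(M,\Sigma)$ are any graded nilshadows. By Lemma~\ref{quot}, $\varphi$ induces an isomorphism $\theta:B_k(M)\to B_k(N)$. Theorem~\ref{smash}(i) shows that $(M,\Sigma)\cong(N,\La)$. In particular $\dim H_1=n$, and so $H=H_1$ is solvable.

Suppose that $\dim L/L'=1$, and let $v\in N_0$ span $L$ modulo $L'$. The map $\varphi$ induces an isomorphism between the largest commutative quotients $U(H/H')$ and $U(L/L')$. These are polynomial rings in one variable, and the isomorphism preserves the augmentation, so it is linear in that variable. Hence there is $v'\in M_0$, spanning $H$ modulo $H'$, such that $\varphi(v')\equiv v$ modulo $L'U(L)$. Thus
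$$
\theta(v')+\theta(s'(v'))\equiv v+s(v)\pmod{\cc}.
$$
On each side the first summand is nilpotent and the second is semisimple. As $B_k(N)/\cc$ is commutative, we conclude that $\theta(v')\equiv v$ and $\theta(s'(v'))\equiv s(v)$.

The homomorphisms $s'(v'):\Sigma\to\F$ and $s(v):\La\to\F$ are injective. They have the same image, since $\theta$ induces an isomorphism $\F^\Sigma\to\F^\La$ that takes one to the other. Use them to identify $\Sigma$ with $\La$, so that $s'(v')=s(v)$. Each $e_\lambda$ is a polynomial in this function, and so \eqref{extra} holds. Theorem~\ref{smash}(ii) gives a degree-preserving isomorphism $\psi:M\to N$ with $s\psi=s'$. Such a map is an isomorphism from $H=M^{s'}$ to $L=N^s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Theorem~\ref{invariant} shows that (i) implies (iv). By Lemma~\ref{shadow} and Theorem~\ref{shears}, (iv) implies (iii). By Lemma~\ref{hopf}, (iii) implies (ii), and clearly (ii) implies~(i).
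\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If $L=N^s$, then $s$ vanishes on $L'$. So $L'$ is isomorphic to the ideal $N'+\sum_{\alpha\neq0}N_\alpha$ of $N$, which depends only on the graded nilshadow. If $L$ is nilpotent, then the grading group is trivial, and $L$ and $H$ are their own nilshadows. The case $\dim L/L'=1$ is contained in Theorem~\ref{invariant}.

Finally, suppose that $L$ and $H$ admit $p$-maps. Then $P(L)$ is the direct sum of $L$ and the central subspace spanned by the $(x^p-x^{[p]})^{p^j}$. Write $L$ as the direct sum of an abelian ideal and an ideal $L_1$ with $Z(L_1)\leq L_1'$. Then $P(L)=L_1\oplus Z$ for every complement $Z$ of $Z(P(L))\cap P(L)'$ in $Z(P(L))$. So $P(L)$ determines $L_1$ up to isomorphism. The same holds for $H$. By Theorem~\ref{main}(ii) we have $P(L)\cong P(H)$, and since $\dim L=\dim H$, it follows that $L\cong H$.
\end{proof}

\section{Solvable Lie algebras in characteristic 2}\label{two}

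In this last section we exhibit an isomorphism of enveloping algebras that shears do not explain.

\begin{theorem}\label{char2}
Over every field $\F$ of characteristic $2$ there are solvable Lie algebras $L$ and $H$ of dimension $15$ such that $U(L)$ and $U(H)$ are isomorphic as associative algebras but not as Hopf algebras.
\end{theorem}

Let $V$ be a space with basis $a_1,a_2,b_1,b_2$. Let $\beta$ be the alternating form on $V$ for which $\beta(a_1,b_2)=\beta(a_2,b_1)=1$ and the other unordered pairs of basis vectors are orthogonal. Let $h$ be the identity map of $V$, and define
\begin{align*}
e_1&:b_1\mapsto a_1,\ b_2\mapsto a_2;& f_1&:a_1\mapsto b_1,\ a_2\mapsto b_2;\\
e_2&:a_2\mapsto a_1,\ b_2\mapsto b_1;& f_2&:a_1\mapsto a_2,\ b_1\mapsto b_2,
\end{align*}
where the basis vectors that are not listed are mapped to zero. The set $\mathcal B=\{e_1,f_1,e_2,f_2,h\}$ is a basis of a nilpotent Lie algebra $S$, in which $[e_1,f_1]=[e_2,f_2]=h$ and the other pairs of basis elements commute. Let $\{x^*\mid x\in\mathcal B\}$ be the dual basis of $S^*$.

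One checks that $\beta(xv,v)=0$ for all $x\in S$ and $v\in V$; in particular $\beta$ is $S$-invariant. So $V\oplus S^*$ is a nilpotent Lie algebra if we declare $S^*$ central and define $[v,w]\in S^*$ by
$$
[v,w](x)=\beta(xv,w)\qquad(v,w\in V,\ x\in S).
$$
The natural and coadjoint actions of $S$ on $V\oplus S^*$ are by derivations. Let $K=S\ltimes(V\oplus S^*)$, a solvable Lie algebra of dimension $14$, and set
$$
u=c+q\in U(K),\qquad\mbox{where}\quad c=\sum_{x\in\mathcal B}xx^*,\quad q=a_1b_2+a_2b_1 .
$$

\begin{lemma}\label{outer}
The map $\ad u$ restricts to a derivation $D$ of $K$ that maps $e_1$ to $f_1^*$, maps $f_1$ to $e_1^*$, and annihilates the other basis vectors. No element of $P(K)$ induces $D$ on~$K$.
\end{lemma}

\begin{proof}
The element $c$ commutes with $S$, since the tensor $\sum x\otimes x^*$ is invariant. Further, $[h,q]=2q$, $[e_2,q]=2a_1b_1$, and $[f_2,q]=2a_2b_2$ are all zero, while
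$$
[e_1,q]=a_1a_2+a_2a_1=f_1^*,\qquad[f_1,q]=b_1b_2+b_2b_1=e_1^* .
$$
For $v\in V$ we have $[v,c]=\sum_x(xv)x^*$ and
\begin{align*}
[v,q]&=\sum_x\big(\beta(xv,a_1)b_2+\beta(xv,b_2)a_1+\beta(xv,a_2)b_1+\beta(xv,b_1)a_2\big)x^*\\
&=\sum_x(xv)x^*,
\end{align*}
so $[v,u]=0$. For $\xi\in S^*$ we have $[\xi,u]=\sum_{x,y}\xi([x,y])y^*x^*$, which vanishes because the elements of $S^*$ commute. This proves the first statement.

For a linear map $\delta:K\to K$, let $\ell(\delta)$ be the sum of the coefficient of $f_1^*$ in $\delta(e_1)$ and the coefficient of $f_2^*$ in $\delta(e_2)$. Then $\ell(D)=1$. It suffices to show that $\ell((\ad z)^{2^j})=0$ for every basis vector $z$ of $K$ and every $j\geq0$.

If $z\in S$, then $\ad z$ leaves $S$ invariant, and the claim is clear. If $z\in S^*$, then $\ell(\ad z)=2z(h)=0$ and $(\ad z)^2=0$. If $z\in V$, then $\ad z$ maps $S$ into $V$, and $(\ad z)^3=0$. Finally, in this case
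$$
\ell((\ad z)^2)=\beta(f_1z,e_1z)+\beta(f_2z,e_2z)=0,
$$
because, for each $i$, the basis vector $z$ is annihilated by $e_i$ or by $f_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{char2}]
Let $L=K\oplus\F t$ with $t$ central, and let $H=K\rtimes\F D$. By Lemma~\ref{outer}, the identity map of $K$ and $D\mapsto t+u$ define a homomorphism $U(H)\to U(L)$. It is bijective, because the powers of $t+u$ form a basis of $U(L)$ as a left $U(K)$-module.

The Hopf algebra $U(L)$ determines $P(L)/Z(P(L))$, which is isomorphic to the finite-dimensional space of derivations that $P(L)$ induces on $L$. Restriction to $K$ identifies this space with the space $\mathcal D$ of derivations that $P(K)$ induces on $K$. On the other hand, the derivations that $P(H)$ induces on the ideal $K$ of $H$ include both $\mathcal D$ and $D$, and $D\notin\mathcal D$ by Lemma~\ref{outer}. Therefore
$$
\dim P(H)/Z(P(H))>\dim P(L)/Z(P(L)),
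$$
and the two Hopf algebras are not isomorphic.
\end{proof}

\end{document}
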